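\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf On principal eigenfunctions of nonlocal operators with a drift: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of
$$q(x)\varphi'(x)+\int_\Omega J(x,y)\varphi(y)\,dy+a(x)\varphi(x)+\lambda\varphi(x)=0$$
in a bounded or unbounded open interval $\Omega$, with a drift $q$ bounded away from zero. Coville and Hamel proved that the generalized principal eigenvalue $\lambda_p(\Omega)$ has a positive eigenfunction, and that it is the limit of $\lambda_p(\Omega_n)$ along growing intervals $\Omega_n$. We give a short self-contained proof under the same assumptions. It needs neither an eigenvalue theory in bounded intervals nor a comparison principle. A Neumann series turns supersolutions into solutions, and compactness comes from one integration of a differential inequality. The characterizations of $\lambda_p$ in bounded intervals, which were a step of the original proof, are recovered as a consequence.
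\end{abstract}


\section{Introduction}

Let $\Omega\subset\R$ be a non-empty open interval, possibly unbounded. The subject of this note is the eigenvalue problem
\begin{equation}\label{eq}
q(x)\varphi'(x)+\int_\Omega J(x,y)\varphi(y)\,dy+a(x)\varphi(x)+\lambda\varphi(x)=0\quad\text{for }x\in\Omega,
\end{equation}
where the unknown function $\varphi\in C^1(\Omega)\cap C(\overline\Omega)$ is required to be positive in $\Omega$. Such an equation appears when a population model with long range dispersal is linearized at zero in the frame of a moving habitat. The sign of the principal eigenvalue then decides whether the population persists~\cite{Cov20}.

\subsection{Generalized principal eigenvalues and earlier results}

For a non-empty open interval $I\subset\Omega$, write $\M_I[\varphi]:=q\varphi'+\int_IJ(\cdot,y)\varphi(y)\,dy+a\varphi$ and
\begin{equation}\label{deflp}
\lambda_p(I):=\sup\big\{\lambda\in\R\ |\ \exists\,\varphi\in C^1(I)\cap C(\overline I),\ \varphi>0\text{ and }\M_I[\varphi]+\lambda\varphi\le0\text{ in }I\big\}.
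\end{equation}
This definition is modelled on the one of Berestycki, Nirenberg and Varadhan~\cite{BNV} for elliptic operators. When $q\equiv0$, the corresponding quantity need not have a continuous eigenfunction, even in a bounded domain; see~\cite{BCV,Cov10}.

For a drift that stays away from zero, Coville and Hamel~\cite{CH} showed that $\lambda_p(\Omega)$ always has a positive eigenfunction, and that it is continuous along growing domains. Their proof starts from a theorem of Li, Coville and Wang~\cite{LCW}, which provides an eigenpair in a bounded interval. A comparison argument up to the boundary identifies this eigenvalue with $\lambda_p$. A Harnack inequality is then obtained by propagating local averages along a chain of intervals, and it allows the bounded intervals to grow.

Tong and Zhou~\cite{TZ} extended these results to kernels with super-exponential decay, their main tool being a Harnack inequality proved along the lines of~\cite{CH}. Vo~\cite{Vo} builds on the results of~\cite{CH} to study scaling limits. Semigroup methods give principal eigenfunctions in other settings: on the line when $a(\pm\infty)=-\infty$~\cite{CG}, and for time-periodic systems in bounded intervals~\cite{WFLN}.

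\subsection{The ideas of the proof and their origin}

The approximating problems do not have to be eigenvalue problems. By its very definition, $\lambda_p(\Omega_n)$ comes with positive supersolutions. Below such a supersolution, an explicit series gives a solution with boundary value $1$ on a slightly smaller interval. After multiplication by an integrating factor these solutions are decreasing, so that compactness amounts to bounding $u(x-h)/u(x)$ for one step $h>0$. The same bound shows that $\lambda_p$ is finite. Apart from calculus, only the monotone and dominated convergence theorems and the Arzel\`a--Ascoli theorem are used.

Each ingredient has a precedent. The integrating factor, the monotonicity it produces and the integration over a short interval are taken from the proof of~\cite[Lemma~3.1]{CH}. Bounding $u(x-h)/u(x)$ by means of monotonicity is a device from the oscillation theory of delay equations, see Koplatadze and Chanturiya~\cite{KC} and the book~\cite{GL}. Passing from a differential inequality to a positive solution is also standard for functional differential equations~\cite{GL,HLP}. Solving boundary value problems on an exhaustion and normalizing is the classical Allegretto--Piepenbrink scheme for elliptic operators, see~\cite{Ag,Pin}. The contribution of this note is to combine them so as to bypass both the theorem of~\cite{LCW} and the chain argument.

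\subsection{Assumptions and main results}

The assumptions are those of~\cite{CH}. The kernel $J:\Omega\times\Omega\to[0,+\infty)$ satisfies
\begin{equation}\label{A1}\tag{A1}
J(x,\cdot)\text{ is measurable for every }x,\qquad J(\cdot,y)\text{ is uniformly continuous for a.e. }y,
\end{equation}
and, for some positive constants $\kappa_0\le\kappa_1$ and $\delta_0\le\delta_1$,
\begin{equation}\label{A2}\tag{A2}
\kappa_0\one_{\{|x-y|<\delta_0\}}\le J(x,y)\le\kappa_1\one_{\{|x-y|<\delta_1\}}\quad\text{for all }x,y\in\Omega.
\end{equation}
The coefficients satisfy
\begin{gather}
q,a\in C(\Omega)\cap L^\infty(\Omega),\quad q\ne0\text{ in }\Omega,\label{A3}\tag{A3}\\
q_0:=\inf_\Omega|q|>0.\label{A4}\tag{A4}
\end{gather}

The main result is~\cite[Theorem~1.4]{CH}, stated here for arbitrary growing intervals.

\begin{theorem}\label{thm1}
Assume \eqref{A1}--\eqref{A4}. Then $\lambda_p(\Omega)$ is a real number, and \eqref{eq} with $\lambda=\lambda_p(\Omega)$ has a solution $\varphi\in C^1(\Omega)\cap C(\overline\Omega)$ which is positive in $\Omega$. Moreover,
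$$\lambda_p(\Omega)=\lim_{n\to+\infty}\lambda_p(\Omega_n)$$
for every non-decreasing sequence $(\Omega_n)_{n\in\N}$ of non-empty open intervals whose union is $\Omega$.
\end{theorem}

Suppose now that $\Omega=(\alpha,\beta)$ is bounded. Let $Y$ be the set of functions in $C^1(\Omega)\cap C(\overline\Omega)$ which are positive in $\Omega$ and vanish at $\beta$ if $q>0$, at $\alpha$ if $q<0$. Define
\begin{align*}
\mu_1(\Omega)&:=\sup\big\{\lambda\in\R\ |\ \exists\,\varphi\in Y,\ \M_\Omega[\varphi]+\lambda\varphi\le0\text{ in }\Omega\big\},\\
\lambda_p'(\Omega)&:=\inf\big\{\lambda\in\R\ |\ \exists\,\varphi\in Y,\ \M_\Omega[\varphi]+\lambda\varphi\ge0\text{ in }\Omega\big\}.
\end{align*}
From Theorem~\ref{thm1} we deduce the other theorem of Coville and Hamel, \cite[Theorem~1.2]{CH}, together with the boundary condition satisfied by the eigenfunction.

\begin{theorem}\label{thm2}
Assume \eqref{A1}--\eqref{A4} and let $\Omega$ be bounded. Then the eigenfunction $\varphi$ of Theorem~$\ref{thm1}$ belongs to $Y$, and $\mu_1(\Omega)=\lambda_p(\Omega)=\lambda_p'(\Omega)$.
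\end{theorem}

Section~\ref{sec2} introduces the change of unknown, Section~\ref{sec3} contains the a priori estimate, and both theorems are proved in Section~\ref{sec4}.


\section{Some preliminaries: the integrating factor}\label{sec2}

Write $\Omega=(\alpha,\beta)$ with $-\infty\le\alpha<\beta\le+\infty$. The reflection $x\mapsto-x$ preserves the assumptions and changes the sign of the drift, so we assume from now on that $q>0$. Fix $x_*\in\Omega$ and set, for $\lambda\in\R$ and $x,y\in\Omega$,
$$E_\lambda(x):=\exp\Big(\int_{x_*}^x\frac{a+\lambda}{q}\Big),\qquad k_\lambda(x,y):=\frac{J(x,y)}{q(x)}\exp\Big(\int_y^x\frac{a+\lambda}{q}\Big).$$
Outside $\Omega\times\Omega$ we put $k_\lambda=0$. Since $(a+\lambda)/q$ is bounded and continuous, $E_\lambda$ is of class $C^1$ in $\Omega$ and has a positive continuous extension to $\overline\Omega$. For $u=E_\lambda\varphi$ and any open interval $I\subset\Omega$,
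\begin{equation}\label{gauge}
u'+\int_Ik_\lambda(\cdot,y)u(y)\,dy=\frac{E_\lambda}{q}\big(\M_I[\varphi]+\lambda\varphi\big)\quad\text{in }I.
\end{equation}

We call $u\in C^1(I)\cap C(\overline I)$ a \emph{$\lambda$-supersolution in $I$} if $u>0$ in $I$ and the left-hand side of~\eqref{gauge} is nonpositive, and a \emph{$\lambda$-solution} if this left-hand side is moreover zero. Thus $\lambda_p(I)$ is the supremum of those $\lambda$ for which a $\lambda$-supersolution exists in $I$. Supersolutions are decreasing, and they remain supersolutions in subintervals. Hence $\lambda_p(I)$ is non-increasing in $I$. The test function $\varphi\equiv1$ in~\eqref{deflp} shows that $\lambda_p(\Omega)>-\infty$.

By \eqref{A2}--\eqref{A4}, there are $c,C>0$, which can be chosen uniformly for $\lambda$ in a bounded set, such that
\begin{equation}\label{bounds}
c\,\one_{\{|x-y|<\delta_0\}}\le k_\lambda(x,y)\le C\,\one_{\{|x-y|<\delta_1\}}\quad\text{for all }x,y\in\Omega.
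\end{equation}
Together with \eqref{A1} and dominated convergence, this shows that $\int_Ik_\lambda(\cdot,y)f(y)\,dy$ is continuous in $\Omega$ whenever $f$ is measurable and bounded on bounded sets.


\section{A one-step Harnack type estimate}\label{sec3}

\begin{lemma}\label{lem}
Let $0<h\le\delta_0/3$. There is a continuous function $m:\R\to(0,+\infty)$, tending to $+\infty$ at $+\infty$, such that every $\lambda$-supersolution $u$ in an open interval $I\subset\Omega$ satisfies
$$u(x)\ge m(\lambda)\,u(x-h)\quad\text{whenever }[x-2h,x+h]\subset I.$$
Consequently, $\lambda_p(I)<+\infty$ for every non-empty open interval $I\subset\Omega$.
\end{lemma}

\begin{proof}
Integrate the differential inequality over $(x,x+h)$. As $u$ is positive and decreasing,
$$u(x)\ge u(x)-u(x+h)\ge\int_x^{x+h}\!\!\int_{x-2h}^{x-h}k_\lambda(s,y)u(y)\,dy\,ds\ge u(x-h)\int_x^{x+h}\!\!\int_{x-2h}^{x-h}k_\lambda(s,y)\,dy\,ds.$$
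In this square $h<s-y<3h\le\delta_0$, so $J(s,y)\ge\kappa_0$ and $h/\|q\|_\infty\le\int_y^s1/q\le3h/q_0$. The last double integral is therefore at least
$$m(\lambda):=\frac{\kappa_0h^2}{\|q\|_\infty}\,e^{-3h\|a/q\|_\infty}\min\big(e^{\lambda h/\|q\|_\infty},\,e^{3\lambda h/q_0}\big).$$
Finally, given $I$, take $h$ so small that $I$ contains a segment $[x-2h,x+h]$. If a $\lambda$-supersolution $u$ exists in $I$, then $u(x-h)\ge u(x)>0$ forces $m(\lambda)\le1$, which bounds $\lambda$ from above.
\end{proof}

\begin{remark}
Iterating the lemma with a small step $h$ gives $\max_{[r_1,r_2]}u=u(r_1)\le C'u(r_2)=C'\min_{[r_1,r_2]}u$ on any segment $[r_1,r_2]\subset I$, with $C'$ independent of $u$. After division by $E_\lambda$, this is the Harnack inequality of~\cite[Lemma~3.1]{CH}, now for supersolutions as well. Assumption \eqref{A4} is not needed here, since it holds automatically in a neighborhood of the segment.
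\end{remark}


\section{Principal eigenvalues and eigenfunctions}\label{sec4}

\subsection{Growing domains: proof of Theorem~\ref{thm1}}

Let $(\Omega_n)_{n\in\N}$ be as in the statement. By Section~\ref{sec2} and Lemma~\ref{lem}, the numbers $\lambda_p(\Omega_n)$ are real and form a non-increasing sequence, whose limit $\lambda$ satisfies $\lambda\ge\lambda_p(\Omega)>-\infty$. It suffices to construct a $\lambda$-solution $u$ in $\Omega$. Indeed, this gives $\lambda\le\lambda_p(\Omega)$, and $\varphi=u/E_\lambda$ is then the required eigenfunction.

\medskip
{\it Step 1: from supersolutions to solutions.} Choose $\lambda_n\to\lambda$ such that there is a $\lambda_n$-supersolution $v_n$ in $\Omega_n$. Choose also non-empty bounded intervals $I_n=(\alpha_n,\beta_n)$ with $\overline{I_n}\subset\Omega_n$, $\alpha_n\to\alpha$ and $\beta_n\to\beta$, and normalize $v_n(\beta_n)=1$. Set
$$k_n:=k_{\lambda_n}\one_{I_n\times I_n},\qquad T_nf(x):=\int_x^{+\infty}\!\!\int_{I_n}k_n(s,y)f(y)\,dy\,ds\quad\text{for }x\in\R.$$
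Integrating the inequality for $v_n$ over $(x,\beta_n)$ gives $1+T_nv_n\le v_n$ in $I_n$. Since $T_n$ preserves order, it follows by induction that all partial sums of the series
$$w_n:=1+T_n1+T_n^21+\cdots$$
are at most $v_n$ in $I_n$. So $w_n$ is bounded in $I_n$, and $w_n=1+T_nw_n$ in $\R$ by monotone convergence. Hence $w_n$ is bounded, positive and non-increasing in $\R$, it is constant in $(-\infty,\alpha_n]$, and
\begin{equation}\label{int}
w_n(x)-w_n(z)=\int_x^z\!\!\int_\R k_n(s,y)w_n(y)\,dy\,ds\quad\text{for all real }x<z.
\end{equation}
The inner integral is continuous in $s\in I_n$, so $w_n$ is a $\lambda_n$-solution in $I_n$.

\medskip
{\it Step 2: normalization.} Let $x_0=\alpha$ if $\alpha$ is finite, and let $x_0$ be any point of $\Omega$ otherwise. We claim that the functions $u_n:=w_n/w_n(x_0)$ are bounded, uniformly in $n$, on each half-line $[-R,+\infty)$. If $\alpha$ is finite, then $u_n\le1$ in $\R$. If $\alpha=-\infty$, fix $h\in(0,\delta_0/3]$ with $x_0+h<\beta$, and let $m_0:=\inf_nm(\lambda_n)>0$. For each $j\in\N$, applying Lemma~\ref{lem} $j$ times in $I_n$ gives
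$$u_n(x_0-jh)\le m_0^{-j}\quad\text{for all large }n.$$
The claim follows because $u_n$ is non-increasing.

\medskip
{\it Step 3: passage to the limit.} By \eqref{bounds}, \eqref{int} and Step~2, the functions $u_n$ are uniformly Lipschitz continuous on each bounded set. A subsequence thus converges locally uniformly in $\R$ to a continuous non-increasing function $u\ge0$ with $u(x_0)=1$. Since $k_n\to k_\lambda$ pointwise in $\R^2$, dominated convergence shows that \eqref{int} holds with $u$ and $k_\lambda$ in place of $w_n$ and $k_n$. Therefore $u\in C^1(\Omega)\cap C(\overline\Omega)$ and
$$u'+\int_\Omega k_\lambda(\cdot,y)u(y)\,dy=0\quad\text{in }\Omega.$$
Suppose that $u$ vanishes somewhere in $\Omega$. Its smallest zero $z$ then lies in $(x_0,\beta)\subset\Omega$. As $z$ is a minimum point, $u'(z)=0$. But $u>0$ to the left of $z$, so the integral term is positive at $z$ by~\eqref{bounds}, a contradiction. Hence $u$ is a $\lambda$-solution in $\Omega$, and Theorem~\ref{thm1} is proved.\hfill$\Box$

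\begin{remark}
The upper bound in \eqref{A2} can be relaxed to $J(x,y)\le C_\nu e^{-\nu|x-y|}$ for every $\nu>0$, which is the type of decay considered in~\cite{TZ}. The kernels $k_n$ then obey bounds of the same form, uniformly in $n$, and Step~3 goes through as soon as $u_n(x)\le Me^{M|x|}$ in $\R$ for some $M$ and all large $n$. This is clear if $\alpha$ is finite. If $\alpha=-\infty$, let $L:=\sup_{n,x}\int_\R k_n(x,y)\,dy$ and take $h\le1/(4L)$ in Step~2. For $x\le\alpha_n+2h$, \eqref{int} gives $u_n(\alpha_n)-u_n(x)\le2hL\,u_n(\alpha_n)$, whence $u_n(x-h)\le u_n(\alpha_n)\le2u_n(x)$. With Lemma~\ref{lem}, we get $u_n(x-h)\le\max(2,1/m_0)\,u_n(x)$ for all $x\le x_0$ and all large $n$, and the exponential bound follows.
\end{remark}

\subsection{Bounded domains: proof of Theorem~\ref{thm2}}

Let $\Omega=(\alpha,\beta)$ be bounded. Put $\lambda=\lambda_p(\Omega)$, $u=E_\lambda\varphi$ and $Kf:=\int_\Omega k_\lambda(\cdot,y)f(y)\,dy$, so that $u'+Ku=0$ in $\Omega$.

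Assume first that $u(\beta)>0$. The function $w:=u-u(\beta)$ is positive in $\Omega$, and $(1+\eps)w\le u$ with $\eps:=u(\beta)/u(\alpha)>0$. For $\mu>\lambda$ close to $\lambda$, we have $k_\mu\le e^{(\mu-\lambda)\delta_1/q_0}k_\lambda\le(1+\eps)k_\lambda$, and so
$$w'+\int_\Omega k_\mu(\cdot,y)w(y)\,dy\le u'+Ku=0\quad\text{in }\Omega.$$
Thus $w$ is a $\mu$-supersolution, contrary to the definition of $\lambda_p(\Omega)$. Hence $\varphi\in Y$, and the definitions give $\lambda_p'(\Omega)\le\lambda_p(\Omega)=\mu_1(\Omega)$.

For the remaining inequality we use a sweeping argument, as in~\cite{CH}, in the form going back to Krasnosel'ski\u{\i}~\cite{Kra}. Set $Tf(x):=\int_x^\beta Kf$, so that $Tu=u$. If $f\in C(\overline\Omega)$ is positive in $\Omega$, then \eqref{bounds} and the compactness of $\overline\Omega$ show that $Kf$ lies between two positive constants in $\Omega$. This applies to $u$ too, so
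\begin{equation}\label{comp}
0<\inf_\Omega\frac{Tf}{u}\le\sup_\Omega\frac{Tf}{u}<+\infty.
\end{equation}
Suppose that $\M_\Omega[\psi]+\mu\psi\ge0$ in $\Omega$ for some $\psi\in Y$ and $\mu<\lambda$. By \eqref{gauge}, $v:=E_\lambda\psi$ satisfies $v'+Kv>0$ in $\Omega$ and $v(\beta)=0$. Hence $v\le Tv$, and $t:=\sup_\Omega v/u$ is finite by~\eqref{comp}. The nonnegative function $f:=tu-v$ satisfies $f'+Kf<0$ in $\Omega$ and $f(\beta)=0$. It is therefore positive in $\Omega$, and $f\ge Tf\ge\eta u$ for some $\eta>0$, again by~\eqref{comp}. This means that $v\le(t-\eta)u$, which contradicts the definition of $t$. So $\lambda_p'(\Omega)\ge\lambda_p(\Omega)$, and Theorem~\ref{thm2} is proved.\hfill$\Box$

\begin{remark}
Proposition~1.1 in the arXiv version of~\cite{CH} asserts that an eigenfunction exists in $Y$ under \eqref{A1}--\eqref{A3} alone. Some further assumption such as \eqref{A4} is in fact needed. Take $\Omega=(0,1)$, $J\equiv1$, $a\equiv0$ and $q(x)=1-x$. If $\varphi\in Y$ satisfied $\M_\Omega[\varphi]+\lambda\varphi\le0$ for some $\lambda$, then $\limsup_{x\to1}(1-x)\varphi'(x)\le-\int_0^1\varphi<0$, and $\varphi$ would tend to $-\infty$ at $1$. The two theorems of~\cite{CH} reproved above both assume \eqref{A4}.
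\end{remark}


\begin{thebibliography}{99}
\small

\bibitem{Ag} S. Agmon, \emph{On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds}, in: Methods of Functional Analysis and Theory of Elliptic Equations (Naples, 1982), Liguori, Naples, 1983, 19--52.

\bibitem{BCV} H. Berestycki, J. Coville and H.-H. Vo, \emph{On the definition and the properties of the principal eigenvalue of some nonlocal operators}, J. Funct. Anal. \textbf{271} (2016), 2701--2751.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. \textbf{47} (1994), 47--92.

\bibitem{CG} B. Cloez and P. Gabriel, \emph{On an irreducibility type condition for the ergodicity of nonconservative semigroups}, arXiv:1909.07363.

\bibitem{Cov10} J. Coville, \emph{On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators}, J. Differential Equations \textbf{249} (2010), 2921--2953.

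\bibitem{Cov20} J. Coville, \emph{Can a population survive in a shifting environment using non-local dispersion}, arXiv:2012.09441.

\bibitem{CH} J. Coville and F. Hamel, \emph{On generalized principal eigenvalues of nonlocal operators with a drift}, Nonlinear Anal. \textbf{193} (2020), 111569; arXiv:1812.11412.

\bibitem{GL} I. Gy\H{o}ri and G. Ladas, \emph{Oscillation Theory of Delay Differential Equations with Applications}, Clarendon Press, Oxford, 1991.

\bibitem{HLP} R. Hakl, A. Lomtatidze and B. P\r{u}\v{z}a, \emph{On nonnegative solutions of first order scalar functional differential equations}, Mem. Differential Equations Math. Phys. \textbf{23} (2001), 51--84.

\bibitem{KC} R. G. Koplatadze and T. A. Chanturiya, \emph{Oscillating and monotone solutions of first-order differential equations with deviating argument} (in Russian), Differentsial'nye Uravneniya \textbf{18} (1982), 1463--1465.

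\bibitem{Kra} M. A. Krasnosel'ski\u{\i}, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{LCW} F. Li, J. Coville and X. Wang, \emph{On eigenvalue problems arising from nonlocal diffusion models}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 879--903.

\bibitem{Pin} R. G. Pinsky, \emph{Positive Harmonic Functions and Diffusion}, Cambridge University Press, Cambridge, 1995.

\bibitem{TZ} H. Tong and T. Zhou, \emph{Generalized principal eigenvalues for nonlocal operators with drift}, arXiv:2611.06316.

\bibitem{Vo} H.-H. Vo, \emph{Principal eigenvalues of nonlocal operators with advection: sharp scaling limits and spectral phase transitions}, arXiv:2609.02416.

\bibitem{WFLN} H. Wu, X. Fang, W.-T. Li and W. Ni, \emph{Principal spectral theory of time-periodic nonlocal advective cooperative systems and its applications}, arXiv:2611.30262.

\end{thebibliography}

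\end{document}
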